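# Induced dipoles and the fate of quantum criticality between topological and band insulators in (3+1) dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Massless Dirac fermions in three dimensions are believed to be perturbatively stable against Coulomb interaction and weak short-range disorder, with only exponentially small corrections from rare regions. We show that the two perturbations together destabilize the semimetal at finite order. Neutral disorder induces random electric dipoles, whose Coulomb potential is a relevant perturbation. For chemical potential disorder of variance $\Delta$, the dipoles first appear at order $\Delta^3$, with a coefficient that we prove to be nonzero. The critical point between topological and band insulators is then cut off at an energy proportional to $\Delta^3/\ln^{3/2}(1/\Delta)$, and the density of states at the Dirac point is at least of order $\Delta^6/\ln^{9/2}(1/\Delta)$. Two exact inequalities complement the renormalization group analysis. One bounds the density of states in the dipolar potential. The other excludes a Dirac semimetal, at any coupling, in Coulomb-interacting lattice models with Gaussian random dipoles.

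---

When pressure or alloying inverts the bands of a centrosymmetric narrow gap semiconductor, the Dirac mass of its carriers passes through zero. If an odd number of cones is involved, the inversion turns a band insulator (BI) into a topological insulator (TI). In a clean crystal the two are separated by a semimetallic (SM) quantum critical point with $z=1$. A real sample has both disorder and Coulomb interaction, and its low temperature behavior near the inversion depends on whether the critical point survives them.

Taken separately, Coulomb interaction is marginally irrelevant [1] and weak short-range disorder is irrelevant [2]. Goswami and Chakravarty [3] treated them together in a renormalization group (RG) calculation. They concluded that the SM and the direct TI–BI transition persist up to a finite disorder strength, and later work on the interacting problem also found a stable SM [4]. The known correction to this picture comes from rare regions, which produce a density of states $\rho(0)\sim e^{-\mathrm{const}/\Delta}$ [5,6]; see Refs. [7,8] for the ensuing debate and Ref. [9] for a review. Numerical work on noninteracting fermions indicates that rare regions replace the direct transition by a narrow metallic phase [10].

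Stronger effects are known when long-range disorder is put in from the start. Examples are charged impurities [11] and potentials whose correlations decay more slowly than $1/r^2$ [12]. It is also known that random dipoles in a dielectric produce $1/r$ correlations [13]; see also Ref. [14]. Here we show that the short-range model of Ref. [3] generates such a potential by itself. Its SM is therefore perturbatively unstable, and at weak disorder the exponentially small rare-region scale is superseded by a power law. Derivations are given in the supplementary material.

We start from the model of Ref. [3] in Hamiltonian form,

$$
H=\int d^3x\,\psi^\dagger\big[-iv\,\boldsymbol\Gamma\cdot\nabla+\beta(m-B\nabla^2)+V\big]\psi+\frac{g^2}{2}\int d^3x\,d^3x'\,\frac{n(\mathbf x)n(\mathbf x')}{4\pi|\mathbf x-\mathbf x'|}.\tag{1}
$$

Here $\Gamma_j$ and $\beta$ are anticommuting Hermitian $4\times4$ matrices, $n$ is the density measured from neutrality, and $g^2=4\pi v\alpha$. The potential $V$ is Gaussian white noise of variance $\Delta_V$. Its dimensionless strength is $\Delta=\Delta_V\Lambda/(2\pi^2v^2)$, where $\Lambda$ is the cutoff.

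Decouple the interaction by a scalar potential $\varphi$ with action density $i\varphi n+(\nabla\varphi)^2/2g^2$. The symmetries of the replicated action then allow a local term that is absent from Ref. [3]:

$$
S_P=\frac{\Delta_P}{2}\sum_{a,b}\int d^3x\,d\tau\,d\tau'\;\nabla\varphi_a(\mathbf x,\tau)\cdot\nabla\varphi_b(\mathbf x,\tau').\tag{2}
$$

It describes a static white-noise polarization $\mathbf P$ of variance $\Delta_P$. The bound charge $-\nabla\cdot\mathbf P$ creates a potential $U$ with spectrum

$$
S(q)=D/q^2,\qquad D=g^4\Delta_P .\tag{3}
$$

On a length $L$ this potential has size $\sqrt{D/L}$. For large $L$ it exceeds the kinetic energy $v/L$, however small $D$ may be.

The question is whether Eq. (2) is generated. One impurity, or a pair, has a center of inversion and induces no dipole moment. Three impurities need not have such a center. Let $\mathbf K(\mathbf x_1,\mathbf x_2,\mathbf x_3)$ be their induced dipole moment divided by the product of their strengths. For well separated collinear impurities with successive spacings $a$ and $b$ along $\hat{\mathbf e}$, we find at $m=0$

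$$
\mathbf K\cdot\hat{\mathbf e}=\frac{a-b}{32\pi^4v^3\,ab\,(a+b)^4}.\tag{4}
$$

Different triples contribute in quadrature and cannot cancel. On a cubic lattice of unit spacing, to leading order in $\Delta$ and $\alpha$,

$$
\Delta_P=c_3\,\Delta_V^3,\qquad c_3=\frac1{18}\sum_{\mathbf x_2,\mathbf x_3}|\mathbf K(0,\mathbf x_2,\mathbf x_3)|^2,\qquad 0<c_3<\infty .\tag{5}
$$

The corresponding diagram consists of two fermion boxes joined by three disorder lines. It has four loops, so low-order RG calculations do not see it.

Generic time reversal symmetric disorder produces dipoles much sooner. For the random spin-orbit term of Ref. [3], with variance $\Delta_{SO}$, we find at $m=0$

$$
\Delta_P=\eta^2\Delta_{SO},\qquad \eta=\frac{1}{6\pi^2B}\Big[1-\big(1+B^2\Lambda^2/v^2\big)^{-1/2}\Big].\tag{6}
$$

Now define the dimensionless coupling $w=D/(2\pi^2v^2\Lambda)$. On the critical line, at one loop and for $w\ll1$,

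$$
\frac{d\alpha}{dl}=\alpha\Big(\Delta-\frac{4\alpha}{3\pi}\Big),\quad
\frac{d\Delta}{dl}=\Delta\Big(-1+2\Delta-\frac{8\alpha}{3\pi}\Big),\quad
\frac{dw}{dl}=w\Big(1+2\Delta-\frac{8\alpha}{3\pi}\Big).\tag{7}
$$

The first two equations are those of Ref. [3]. The third is new, and by Eq. (5) its initial value is positive, $w_0\propto\alpha_0^2\Delta_0^3$. Both fixed points of Ref. [3] are unstable in this direction. The eigenvalue is $1$ at the clean fixed point and $2$ at the disordered one, $\Delta=1/2$, $\alpha=0$.

For weak disorder, $w$ becomes of order one at a length $\xi=v^2/D$, with $v$ and $D$ evaluated at that length. Writing $\lambda=1+(4\alpha_0/3\pi)\ln(\Lambda\xi)$, we obtain

$$
\xi^{-1}=\frac{16\pi^2\alpha_0^2\Delta_P}{\lambda^{2}},\qquad
E_*\equiv\frac{v(\xi)}{\xi}=\frac{16\pi^2v_0\alpha_0^2\Delta_P}{\lambda^{3/2}} .\tag{8}
$$

As the bare disorder tends to zero, both $\alpha$ and $\Delta$ vanish at the length $\xi$. What remains is a free Dirac fermion in the Gaussian potential (3). This problem has no small parameter, but it obeys an exact bound.

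*Density of states bound.* Let $H=-iv\boldsymbol\Gamma\cdot\nabla+\beta m+U$ act on a cubic torus of volume $\Omega$. Let $U$ be a stationary Gaussian field with bounded realizations and spectrum $S(q)$. Choose $L$ smaller than half the side, and any finite $J\ge\Omega^{-1}\sum_{|\mathbf q|\le1/L}1/S(q)$. Then the mean density of states, averaged over any energy interval, satisfies

$$
\rho\ge\sqrt{J/2\pi}\;\exp\big[-CJL^4(v+|m|L)^2\big],\tag{9}
$$

where $C$ is an absolute constant. In particular, the bound is independent of the ultraviolet cutoff.

For the spectrum (3), $J=1/(10\pi^2DL^5)$. Taking $L=\xi$ gives $\rho(0)\ge c/(v\xi^2)$, with $c>0$, whenever the renormalized mass obeys $|m|\le E_*$. Together with Eqs. (5) and (8), this gives our main result. At fixed small $\alpha_0$ and for $\Delta_0\to0$,

$$
E_*\propto\frac{\Delta_0^3}{\ln^{3/2}(1/\Delta_0)},\qquad
\rho(0)\ge\mathrm{const}\times\frac{\Delta_0^6}{\ln^{9/2}(1/\Delta_0)}\quad\text{for }|m|\le E_* .\tag{10}
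$$

With spin-orbit disorder the powers $3$ and $6$ become $1$ and $2$. The TI–BI transition is thus not governed by massless Dirac fermions, even for arbitrarily weak disorder. The thermodynamic scaling laws of Ref. [3] survive as a crossover regime above $E_*$.

When dipoles are present microscopically, the instability can be established without perturbation theory. Consider fermions on a finite periodic cubic lattice with

$$
H=H_e+\tfrac12(\varrho,\mathcal V\varrho),\qquad \varrho=n-\nabla\cdot\mathbf P+t\,h,\qquad \mathcal V=g^2(-\nabla^2)^{-1},
$$

where the uniform mode is omitted from $\mathcal V$. The bond variables $\mathbf P$ are independent Gaussians of variance $\Delta_P$. The term $H_e$ may contain any hopping, any further interactions, and any disorder independent of $\mathbf P$, provided its mean norm is finite. The neutral test charge $h$ is normalized by $(h,\mathcal Vh)=\Theta\equiv g^2\Delta_P$. Let $\mathcal E(t)$ be the mean ground state energy measured from its value at $t=0$. The inverse dielectric constant for the profile $h$ is $1/\varepsilon_h=\mathcal E''(0)/\Theta$.

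*Screening bound.* If $|\mathcal E(t)|\le\delta\,\Theta$ for all $|t|\le2$, with $0<\delta\le1$, then

$$
|1/\varepsilon_h|\le8\,\delta\,\log_2^2(64/\delta).\tag{11}
$$

A profile of size $L$ with this normalization carries a charge $Z\sim(\Delta_PL)^{1/2}$ of each sign. A phase controlled by the Dirac fixed point would have two properties at large $L$:

- Its linear screening would be logarithmic, $1/\varepsilon_h\propto(\ln L)^{-1/2}$.
- It could neutralize the charge $Z\gg1$ at the Fermi gas cost, $|\mathcal E|\lesssim vZ^{4/3}/L$, up to logarithms.

The second property gives $\delta\lesssim L^{-1/3}$, and Eq. (11) then gives $|1/\varepsilon_h|\lesssim L^{-1/3}$, both up to logarithms. This contradicts the first property. No such phase exists for any $\Delta_P>0$ and $g\neq0$.

The dipoles also change transport well above $E_*$. For $|E|\gg E_*$ the elastic transport rate is

$$
\frac1{\tau_{\rm tr}}=\frac{\Delta_VE^2}{3\pi v^3}+\frac{D}{4\pi v}.\tag{12}
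$$

The second term does not vanish at low energy. Up to logarithms, it overtakes the inelastic rate $\alpha^2T$ below $T\sim E_*/\alpha^2$. For $E_*\ll T\ll E_*/\alpha^2$, the $T$-linear conductivity of Ref. [3] is therefore replaced by $\sigma_{\rm dc}\simeq4\pi e^2T^2/(9D)$.

The positivity of $c_3$ and the bounds (9) and (11) are proved below. The flow from the lattice scale to $\xi$, and hence Eq. (10), rests on a weak coupling RG calculation and is not a mathematical construction of the interacting model. Dimensional analysis indicates that $1/(v\xi^2)$ is also the true order of $\rho(0)$, but we establish only the lower bound. We expect a diffusive metal in a mass window of width proportional to $E_*$, but we have not proved that the states are extended. We have not evaluated $c_3$, which sets the disorder strength below which the power law exceeds the rare-region term. Finally, the mechanism needs a Coulomb interaction that is not externally screened below the length $\xi$, so it leaves results for noninteracting models intact.

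---

# Supplementary Material

## I. Generation and renormalization of the dipolar coupling

In this section we derive Eqs. (4)–(8). We regularize Eq. (1) on a cubic lattice,

$$
H_0(\mathbf k)=v\sum_j\Gamma_j\sin k_j+\beta\Big[m+2B\sum_j(1-\cos k_j)\Big],\qquad B\ne0,
$$

with independent Gaussian site energies of variance $\Delta_V$. At $m=0$ there is one Dirac point, at $\mathbf k=0$. A mass counterterm keeps the system critical order by order. We write $G=(i\omega-H_0)^{-1}$ and $\langle\mathbf x\rangle=1+|\mathbf x|$.

**Induced charge fluctuations:** To leading order in $\alpha$, the Hartree potential is $g^2n_{\mathbf q}/q^2$, where $n$ is the density induced at $\alpha=0$. Hence $\Delta_P=\lim_{q\to0}S_n(q)/q^2$, where $S_n$ is the spectrum of $n$. Define the disorder-averaged response functions

$$
n_r(\mathbf x;\mathbf x_1,\dots,\mathbf x_r)=\Big\langle\!\Big\langle\frac{\partial^r n(\mathbf x)}{\partial V_{\mathbf x_1}\cdots\partial V_{\mathbf x_r}}\Big\rangle\!\Big\rangle .
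$$

Expanding $n$ in Hermite polynomials of the site energies and using their orthogonality gives

$$
S_n(q)=\sum_{r\ge1}\frac{\Delta_V^r}{r!}\sum_{\mathbf x_2,\dots,\mathbf x_r}\Big|\sum_{\mathbf x}e^{-i\mathbf q\cdot\mathbf x}\,n_r(\mathbf x;0,\mathbf x_2,\dots,\mathbf x_r)\Big|^2 .\tag{S1}
$$

Every term is nonnegative, and only $r\le3$ enters through order $\Delta_V^3$.

The function $n_1$ is the usual polarization function, of order $q^2\ln q$ in momentum space. It contributes $q^4\ln^2q$ to $S_n$ and describes the screening of $V$ already included in Ref. [3]. The function $n_2$ vanishes, because $\Gamma_1\Gamma_2\Gamma_3\beta$ anticommutes with $H_0$ and so $n$ is odd in $V$. Even without this symmetry, inversion through $(\mathbf x_1+\mathbf x_2)/2$ would forbid a dipole moment in $n_2$.

For $r=3$ the clean response suffices:

$$
n_3=\sum_{(ijk)}\int\frac{d\omega}{2\pi}\,\mathrm{tr}\big[G(\mathbf x-\mathbf x_i)\,G(\mathbf x_{ij})\,G(\mathbf x_{jk})\,G(\mathbf x_k-\mathbf x)\big].\tag{S2}
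$$

Here $\mathbf x_{ij}=\mathbf x_i-\mathbf x_j$, and the sum runs over the six permutations. Summing over $\mathbf x$ and using the operator identity $G^2=i\partial_\omega G$ turns the integrand into a total $\omega$ derivative. Since $G(i\omega,\mathbf x)$ is continuous at $\omega=0$ and vanishes at infinity, $\sum_{\mathbf x}n_3=0$. The dipole moment $\mathbf K=\sum_{\mathbf x}\mathbf x\,n_3$ is therefore independent of the origin.

**Convergence:** Near the Dirac point, the $p$th momentum derivative of $G$ is $O[(|\omega|+|\mathbf k|)^{-1-p}]$, and elsewhere $G$ is smooth. Splitting the Fourier integral into dyadic shells and integrating by parts gives

$$
\|G(i\omega,\mathbf x)\|\le\frac{C}{\langle\mathbf x\rangle^{2}\,(1+|\omega|\langle\mathbf x\rangle)} .\tag{S3}
$$

Each term of Eq. (S2) is a quadrilateral. If its longest side is $\ell$, another side is at least $\ell/3$, so the frequency integral supplies a factor $C/(1+\ell)$. Also $|\mathbf x-\mathbf x_1|\le2\ell$, and $\sum_{\mathbf x}\langle\mathbf x-\mathbf x_i\rangle^{-2}\langle\mathbf x-\mathbf x_k\rangle^{-2}\le C\langle\mathbf x_{ik}\rangle^{-1}$. It follows that

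$$
\sum_{\mathbf x}|\mathbf x-\mathbf x_1|\,|n_3|\le C\sum_{(ijk)}\langle\mathbf x_{ij}\rangle^{-2}\langle\mathbf x_{jk}\rangle^{-2}\langle\mathbf x_{ik}\rangle^{-1}.\tag{S4}
$$

The right side is square summable over $\mathbf x_2$ and $\mathbf x_3$. Triples of diameter larger than $R$ contribute $O(R^{-3})$ to that sum.

Because $n_3$ is neutral, Eq. (S4) also bounds its Fourier transform divided by $q$. Dominated convergence in Eq. (S1) then gives $\Delta_P=(\Delta_V^3/6)\sum|\hat{\mathbf q}\cdot\mathbf K|^2$. Cubic symmetry reduces this to Eq. (5), with $c_3<\infty$.

**Dipole moment of three impurities:** Set $v=1$. As $R\to\infty$, $R^2G(i\omega/R,R\mathbf x)$ tends to the continuum propagator

$$
G(i\omega,\mathbf x)=-i\Big[\omega+\boldsymbol\Gamma\cdot\hat{\mathbf x}\Big(|\omega|+\frac1{|\mathbf x|}\Big)\Big]\frac{e^{-|\omega||\mathbf x|}}{4\pi|\mathbf x|}.
$$

By Eq. (S3) and dominated convergence, $R^5\mathbf K(R\mathbf x_1,R\mathbf x_2,R\mathbf x_3)$ tends to its continuum value for distinct points. To prove $c_3>0$, it is thus enough to find one configuration for which the continuum value is nonzero.

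In the first moment of Eq. (S2), one side of the triangle of impurities carries the operator

$$
G\,\mathbf x\,G=\tfrac12\{\mathbf x,\,i\partial_\omega G\}+\tfrac12\big[G,[\mathbf x,G]\big].\tag{S5}
$$

The first term is the midpoint of that side times $i\partial_\omega G$. In momentum space, with $E_k$ the band energy, the second term is

$$
\frac i2\,\frac{[H_0,\nabla_{\mathbf k}H_0]}{(\omega^2+E_k^2)^2}.\tag{S6}
$$

For $H_0=\boldsymbol\Gamma\cdot\mathbf k$ this is proportional to the cross product of $\mathbf k$ with the spin. In real space it is perpendicular to the side, so it drops out of $\mathbf K\cdot\hat{\mathbf e}$ for collinear impurities.

The remaining matrices all commute with $\boldsymbol\Gamma\cdot\hat{\mathbf e}$. For $\omega>0$, a side of length $r$ contributes $-iA_\pm(r)$ when $\boldsymbol\Gamma\cdot\hat{\mathbf x}=\pm1$, where

$$
A_+(r)=\frac{(1+2\omega r)\,e^{-\omega r}}{4\pi r^2},\qquad A_-(r)=-\frac{e^{-\omega r}}{4\pi r^2}.
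$$

The two short sides run opposite to the long one. Put the origin at the midpoint of the long side, so that the sides of length $a$ and $b$ have midpoints $-b/2$ and $a/2$. The two orientations of the loop, the two signs of $\omega$, and the twofold degeneracy of $\boldsymbol\Gamma\cdot\hat{\mathbf e}$ give a factor $8$. The overall phase is $i(-i)^3=-1$. Therefore

$$
\mathbf K\cdot\hat{\mathbf e}=-\frac4\pi\sum_\pm\int_0^\infty d\omega\,A_\mp(a+b)\Big[\frac a2A_\pm(a)\,\partial_\omega A_\pm(b)-\frac b2A_\pm(b)\,\partial_\omega A_\pm(a)\Big].
$$

For the lower sign the bracket vanishes, since $\partial_\omega A_-(r)=-rA_-(r)$. For the upper sign it equals

$$
\frac{2\omega(a-b)\,e^{-\omega(a+b)}}{(4\pi)^2\,ab}.
$$

Using $\int_0^\infty\omega\, e^{-2\omega(a+b)}d\omega=1/[4(a+b)^2]$ and restoring $v$ gives Eq. (4). It is nonzero for $a\ne b$, so $c_3>0$.

As a check on normalization, the same rules give $n_1=1/(4\pi^3v|\mathbf x|^5)$. Its Fourier transform is $(q^2/6\pi^2v)\ln q$ plus analytic terms, which reproduces the charge renormalization coefficient $2\alpha/3\pi$ of Ref. [3].

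**Spin-orbit disorder:** Up to a sign, the bilinear $\bar\psi\gamma_0\gamma_j\psi$ of Ref. [3] is $\psi^\dagger i\beta\Gamma_j\psi$. For one such impurity at the origin, only the term (S6) contributes to the dipole moment. Take $H_0=v\boldsymbol\Gamma\cdot\mathbf k+\beta M$ with $M=m+Bk^2$ and $k<\Lambda$. Then

$$
\mathrm{tr}\Big\{i\beta\Gamma_j\,\frac i2[H_0,\partial_lH_0]\Big\}=4v\,(M\delta_{jl}-k_j\partial_lM),\qquad
\int\frac{d\omega}{2\pi}\frac{1}{(\omega^2+E_k^2)^2}=\frac1{4E_k^3}.
$$

The dipole moment per unit strength is thus $\eta\,\delta_{jl}$, with

$$
\eta=v\int\frac{d^3k}{(2\pi)^3}\,\frac{m+Bk^2/3}{(v^2k^2+M^2)^{3/2}} .
$$

At $m=0$ the integral gives Eq. (6). In Ref. [3], fermion loops attached to a Coulomb line were kept only for the chemical potential vertex. The loop computed here vanishes if $m=B=0$, but not in general.

**RG flow equation:** Gauge invariance ties $i\varphi$ to $\partial_\tau$ in the fermion action. In our normalization $\varphi$ therefore has no anomalous dimension, and vacuum polarization only changes $g^2$.

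Consider corrections to the vertex (2) at first order in $\Delta_P$. If no other disorder line is present, the $\Delta_P$ line is the only connection between the two replicas. The diagram is then one-particle reducible and does not renormalize the vertex, at any order in $\alpha$. Diagrams with additional short-range disorder lines carry powers of the irrelevant coupling $\Delta(l)$. Like the sum in Eq. (5), they are dominated by the lattice scale and only fix the initial value.

In physical units, $\Delta_P$ is consequently constant between the lattice scale and $\xi$. The potential felt by the fermions has strength $D(l)=g^4(l)\Delta_P$, so

$$
w(l)=\frac{8\,\alpha^2(l)\,\Delta_P}{\Lambda e^{-l}},\qquad \frac{d\ln w}{dl}=1+2\,\frac{d\ln\alpha}{dl}.\tag{S7}
$$

Inserting the flow of $\alpha$ gives the last of Eqs. (7). At weak disorder, the equations of Ref. [3] give $\alpha(\xi)=\alpha_0/\lambda$ and a physical velocity $v(\xi)=v_0\lambda^{1/2}$. Substituting these into $\xi^{-1}=D/v^2=16\pi^2\alpha^2\Delta_P$ gives Eq. (8).

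**Effective theory at the crossover:** Stop the flow at the cutoff $A/\xi$, where $A\to\infty$ slowly as $\Delta_0\to0$. At this point $w=O(1/A)$, so the whole flow has taken place at weak coupling. The interaction is $O[1/\ln(1/\Delta_0)]$. The original short-range disorder and the $B$ term are suppressed by $A/(\Lambda\xi)$.

By the estimate following Eq. (S4), $\mathbf P$ is approximated in mean square by a field with a finite range of dependence. It is therefore Gaussian on long scales, by the central limit theorem. The limiting problem is a free Dirac fermion in the potential (3), with a cutoff much larger than $1/\xi$. Equation (9) applies to it uniformly in that cutoff.

## II. Density of states and transport in the dipolar potential

In this section we prove Eq. (9) and derive Eq. (12). The proof combines two known ideas. One is Wegner's averaging over a local shift of the potential [15], which was applied to Weyl fermions in Ref. [16]. The other is the Vafa–Witten use of spectral flow to obtain eigenvalue bounds that do not depend on the background [17].

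We use one published theorem [18]. For a smooth map $u$ from the three-torus to $SU(2)$, the spectral flow along the straight path from $-i\boldsymbol\sigma\cdot\nabla$ to $u^\dagger(-i\boldsymbol\sigma\cdot\nabla)u$ equals, up to sign, the winding number of $u$. Here $u$ acts on an auxiliary doublet index.

**Level crossing:** Let $U$ be any bounded potential. Let $f\ge0$ be bounded, with $f\ge1$ on the ball $|\mathbf x|\le L$. We claim that every real $E$ is an eigenvalue of $H+tf$ for some

$$
|t|\le t_0=C_0v/L+2|m|,\tag{S8}
$$

where $C_0$ is an absolute constant.

Fix a smooth map of winding number one that equals the identity outside the unit ball, and let $u$ be its dilation by $L$. Work in the chiral basis, where the kinetic blocks are $\mp iv\boldsymbol\sigma\cdot\nabla$ and $m$ is off diagonal. Let $\hat H=H\otimes1_2$ and $\mathcal U=\mathrm{diag}(u,1)$. The scalar potential commutes with $\mathcal U$, so

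$$
Y\equiv\mathcal U^\dagger\hat H\,\mathcal U-\hat H=\begin{pmatrix}-iv\,u^\dagger\boldsymbol\sigma\cdot(\nabla u)&m(u^\dagger-1)\\ m(u-1)&0\end{pmatrix}.
$$

This is a multiplication operator supported in the ball, with norm at most $t_0$ for a suitable $C_0$.

The endpoints of the path $\hat H+\theta Y$, $0\le\theta\le1$, are unitarily equivalent. Its spectral flow through $E$ is therefore independent of $E$, and is unchanged when $U$ and $m$ are switched off continuously. By the quoted theorem it equals $\pm1$. Hence $(\hat H+\theta Y)\psi=E\psi$ for some $\theta$ and some $\psi\ne0$.

If $E$ is an eigenvalue of $H$, take $t=0$. Otherwise $Q=f^{1/2}(H-E)^{-1}f^{1/2}$ is compact and Hermitian. Write $Y=f^{1/2}Y'f^{1/2}$ with $\|Y'\|\le t_0$. The vector $\chi=f^{1/2}\psi$ is nonzero, since $E$ is not an eigenvalue of $H$, and it obeys $\chi=-\theta\,(Q\otimes1_2)Y'\chi$. Thus $\|Q\|\ge1/t_0$, and $Q$ has an eigenvalue $-1/t$ with $|t|\le t_0$. This is equivalent to $E$ being an eigenvalue of $H+tf$, which proves the claim.

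**Gaussian average:** Fix a Schwartz function $\Phi\ge0$ such that $\Phi\ge1$ on the unit ball and its Fourier transform is supported in $|\mathbf q|\le1$. For example, take a multiple of $\phi^2$, where $\hat\phi\ge0$ is a smooth even bump supported in $|\mathbf q|\le1/2$. Put $\Phi_1=\int\Phi$, and let $f$ be the periodization of $\Phi(\mathbf x/L)$.

The Fourier coefficients of $f$ vanish for $|\mathbf q|>1/L$ and are bounded by $\int f=\Phi_1L^3$. With $S$ denoting the covariance operator of $U$, it follows that

$$
(f,S^{-1}f)\le\Phi_1^2L^6J\equiv t_1^{-2}.
$$

By the Cauchy–Schwarz inequality, $S-t_1^2|f\rangle\langle f|$ is a nonnegative operator. We may therefore write $U=U'+tf$ in distribution, where $t$ is a centered Gaussian of variance $t_1^2$, independent of $U'$.

At fixed $U'$ the levels $E_n(t)$ can be chosen analytic in $t$, and $dE_n/dt=\langle n|f|n\rangle\ge0$. For any interval $I$, the level crossing property gives

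$$
\int_{-t_0}^{t_0}dt\;\mathrm{Tr}\,[f\,1_I(H)]=\sum_n\big|I\cap[E_n(-t_0),E_n(t_0)]\big|\ge|I| .
$$

On $[-t_0,t_0]$ the probability density of $t$ is at least $e^{-t_0^2/2t_1^2}/(\sqrt{2\pi}\,t_1)$. By stationarity, the full disorder average of the trace equals $\Phi_1L^3|I|\rho$, where $\rho$ is the mean density of states on $I$. Hence

$$
\rho\ge\frac{e^{-t_0^2/2t_1^2}}{\sqrt{2\pi}\,t_1\Phi_1L^3}=\sqrt{\frac J{2\pi}}\,\exp\Big[-\tfrac12\Phi_1^2JL^4\big(C_0v+2|m|L\big)^2\Big].
$$

This proves Eq. (9).

**Dipolar spectrum:** Assign any fixed positive value to $S(0)$. This adds a uniform shift whose variance $S(0)/\Omega$ vanishes in the thermodynamic limit. For $S(q)=D/q^2$ we can then take

$$
J=\int_{q<1/L}\frac{d^3q}{(2\pi)^3}\,\frac{q^2}{D}=\frac1{10\pi^2DL^5}.
$$

With $L=\xi=v^2/D$, Eq. (9) becomes

$$
\rho\ge\frac{1}{\sqrt{20\pi^3}\;v\xi^2}\,\exp\big[-C'(1+|m|/E_*)^2\big].
$$

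By Eq. (8), $1/(v\xi^2)\propto\alpha_0^4\Delta_P^2/(v_0\lambda^{9/2})$, which gives Eq. (10).

The induced states screen the potential, with $\kappa^2=g^2\rho$, and change its spectrum to $Dq^2/(q^2+\kappa^2)^2$. This does not undo the result. For $\kappa\xi\le1$ the integral defining $J$ grows by a factor of at most $28/3$, so only the constants change. If instead $\kappa\xi>1$, then $\rho>1/(4\pi\alpha v\xi^2)$, which is larger still.

**Conductivity:** For $|E|=vk\gg E_*$ the golden rule gives

$$
\frac1{\tau_{\rm tr}}=\frac{k^2}{\pi v}\Big\langle\Big(\Delta_V+\frac D{q^2}\Big)\frac{1+\cos\vartheta}2\,(1-\cos\vartheta)\Big\rangle,\qquad q^2=2k^2(1-\cos\vartheta),
$$

where the brackets denote an average over the scattering direction. Performing the average gives Eq. (12). When the dipolar term dominates, $\tau_{\rm tr}=4\pi v/D$ is independent of energy, apart from the logarithmic running of $v$ and $D$. The Drude formula $\sigma_{\rm dc}=\frac13e^2v^2\tau_{\rm tr}\,\partial n/\partial\mu$, with $\partial n/\partial\mu=T^2/3v^3$, then gives $\sigma_{\rm dc}=4\pi e^2T^2/(9D)$.

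## III. Exact screening bound for interacting fermions

In this section we prove Eq. (11). The first step absorbs the test charge into the Gaussian disorder, a device familiar from random-field magnets [19].

**Shift of the disorder:** Let $\mathbf p=\nabla(-\nabla^2)^{-1}h$. Then $-\nabla\cdot\mathbf p=h$ and $\sum_{\rm bonds}p^2=\Theta/g^2=\Delta_P$. We can therefore write $\mathbf P=\zeta\mathbf p+\mathbf P_\perp$, where $\zeta$ is a standard Gaussian independent of $\mathbf P_\perp$.

The Hamiltonian equals $\Theta(t+\zeta)^2/2$ plus an operator that is affine in $t+\zeta$. The lowest eigenvalue of that operator is concave in $t+\zeta$ and grows at most linearly. Both properties survive the average over all randomness other than $\zeta$.

Averaging finally over $\zeta$, we find that $y(t)=\mathcal E(t)/\Theta$ is an entire function, and that

$$
s(t)\equiv1-y''(t)=\int e^{-(t-\zeta)^2/2}\,d\mu(\zeta)\tag{S9}
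$$

for a finite nonnegative measure $\mu$. Consequently $e^{t^2/2}s(t)$ is convex on the real axis, and $|s(t+it')|\le e^{t'^2/2}s(t)$ for real $t$ and $t'$.

**Bound in the complex plane:** For real $|t|\le1$, the hypothesis $|y|\le\delta\le1$ on $[-2,2]$ gives

$$
\int_{-1}^1(1-|r|)\,s(t+r)\,dr=1-\big[y(t+1)+y(t-1)-2y(t)\big]\le5 .
$$

Jensen's inequality for the convex function $e^{t^2/2}s(t)$ then gives $s(t)\le5e^2$. Hence $|y''|\le1+5e^{5/2}<64$ on the complex unit disk. By Cauchy's estimate, the Taylor coefficients of $y$ obey $|y_n|\le32$ for $n\ge2$.

**Linear response:** Let $N=\lfloor\log_2(64/\delta)\rfloor$, and let $y^{[N]}$ be the Taylor polynomial of $y$ of degree $N$. On $[-\frac12,\frac12]$ the remainder is at most $32\cdot2^{-N}\le\delta$, so $|y^{[N]}|\le2\delta$ there.

The function $y^{[N]}(\frac12\sin\theta)$ is a trigonometric polynomial of degree at most $N$. By Bernstein's inequality, its second derivative is bounded by $N^2$ times its maximum modulus. At $\theta=0$ this gives $|y''(0)|/4\le2\delta N^2$. Since $y''(0)=1/\varepsilon_h$, Eq. (11) follows. The constants do not depend on the volume, on $H_e$, or on the profile $h$. The proof holds unchanged for the free energy at any temperature.

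## References

[1] A. A. Abrikosov and S. D. Beneslavskii, Sov. Phys. JETP **32**, 699 (1971).

[2] E. Fradkin, Phys. Rev. B **33**, 3263 (1986).

[3] P. Goswami and S. Chakravarty, Phys. Rev. Lett. **107**, 196803 (2011); arXiv:1101.2210.

[4] J. González, Phys. Rev. B **96**, 081104 (2017); arXiv:1703.02885.

[5] R. Nandkishore, D. A. Huse, and S. L. Sondhi, Phys. Rev. B **89**, 245110 (2014).

[6] J. H. Pixley, D. A. Huse, and S. Das Sarma, Phys. Rev. X **6**, 021042 (2016).

[7] M. Buchhold, S. Diehl, and A. Altland, Phys. Rev. Lett. **121**, 215301 (2018).

[8] J. H. Wilson, arXiv:2609.30372.

[9] P. W. Brouwer, M. S. Foster, J. H. Pixley, L. Radzihovsky, B. Roy, and J. H. Wilson, arXiv:2612.27341.

[10] Y. Fu, J. H. Wilson, D. A. Huse, and J. H. Pixley, Phys. Rev. B **109**, 205106 (2024).

[11] B. Skinner, Phys. Rev. B **90**, 060202(R) (2014).

[12] T. Louvet, D. Carpentier, and A. A. Fedorenko, Phys. Rev. B **95**, 014204 (2017); arXiv:1609.08368.

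[13] V. V. Flambaum and V. V. Sokolov, Phys. Rev. B **60**, 4529 (1999); arXiv:cond-mat/9901020.

[14] L. Zhong, H. Wang, and Y. Jiao, arXiv:2607.16579.

[15] F. Wegner, Z. Phys. B **44**, 9 (1981); P. D. Hislop and P. Müller, Proc. Amer. Math. Soc. **136**, 2887 (2008). For the one-parameter decomposition of a Gaussian potential, see T. Hupfer, H. Leschke, and S. Warzel, arXiv:math-ph/0011010.

[16] K. Ziegler and A. Sinner, Phys. Rev. Lett. **121**, 166401 (2018); arXiv:1705.00019.

[17] C. Vafa and E. Witten, Commun. Math. Phys. **95**, 257 (1984).

[18] M. F. Atiyah, V. K. Patodi, and I. M. Singer, Math. Proc. Cambridge Philos. Soc. **79**, 71 (1976); E. Getzler, Topology **32**, 489 (1993).

[19] M. Schwartz and A. Soffer, Phys. Rev. Lett. **55**, 2499 (1985); M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).
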